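# The minimum energy-per-bit of the many-user fading multiple-access channel without channel knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowshik and Polyanskiy studied the minimum energy-per-bit $\mathcal E^*$ with which $\mu n$ users can each send $k$ bits in $n\to\infty$ uses of a quasi-static Rayleigh fading channel, with per-user error $\epsilon$ and no channel state information. The best known upper and lower bounds differ by a factor exponential in $k$. We improve both and determine $\mathcal E^*$ up to a constant factor, uniformly in the payload. At fixed density,
$$\mathcal E^*\asymp k^{\beta-1/2}\,2^{\beta k},\qquad \beta=-\ln\bigl(1-(1-\epsilon)\mu\bigr).$$
We also find the leading constant in a range of small densities, and the exact maximal density for every payload. In particular, i.i.d. codebooks are exponentially suboptimal, which answers a question of Kowshik and Polyanskiy.

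## 1. Problem and results

### 1.1 Model

There are $K=\lfloor\mu n\rfloor$ users with independent uniform messages $W_i\in[M]$, where $M=2^k\ge2$. User $i$ sends $x_i=f_i(W_i)\in\mathbb C^n$, subject to $\|f_i(w)\|^2\le E$ for all $w$. The receiver observes
$$Y=\sum_{i=1}^K H_ix_i+Z=XH+Z .$$
Here $X=[x_1,\dots,x_K]$, while $H\sim\mathcal{CN}(0,I_K)$ and $Z\sim\mathcal{CN}(0,I_n)$ are independent of each other and of the messages. Nobody knows the realization of $H$.

The per-user error is $K^{-1}\sum_i\mathbb P[\hat W_i\ne W_i]$. Let $E^*=E^*(M,\mu,\epsilon)$ be the limit superior, as $n\to\infty$, of the infimal $E$ for which this error can be made at most $\epsilon$. The fundamental limit of [1] is $\mathcal E^*=E^*/k$. Our lower bounds also hold for the limit inferior.

Throughout, $0<\epsilon<1/2$, $h$ is the binary entropy in nats, and
$$L=\ln M,\qquad a=(1-\epsilon)\mu,\qquad \beta=\ln\frac1{1-a},\qquad R=\mu\,[(1-\epsilon)L-h(\epsilon)].$$

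Encoders may be taken deterministic, by fixing the best realization of their randomness. Also, $E^*$ is nondecreasing in $\mu$: delete the users with the largest error probabilities and let the receiver simulate them.

### 1.2 The best previous results

**Converse.** For arbitrary codes, [1, Thm. IV.7] gives a single-user bound and a slight refinement of the Fano bound
$$R\le\ln(1+\mu E).\tag{1}$$
These bounds remain valid when the receiver knows $H$. They are finite for every $\mu$, and at fixed $\mu$ they give $\mathcal E^*\ge 2^{ak+o(k)}$.

The stronger converses that account for the unknown fading, [1, Thm. IV.9] and its multi-antenna counterpart in [4], assume i.i.d. codebooks. Whether non-i.i.d. codebooks do better at high density is left open in [1].

**Achievability.** The bounds [1, Thms. IV.1 and IV.6] were improved by Kowshik [2], using the spatial coupling construction of Hsieh, Rush and Venkataramanan [3]. To my knowledge, [2] is the best previous bound. For $\mu<1$, every energy certified by any of these three results satisfies
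$$R\le \ln(1+\mu E)-\mu\ln E+\mu+(1-\mu)\ln(1-\mu),\tag{2}$$
as verified in the appendix. All three therefore require energy at least $2^{ak/(1-\mu)+o(k)}$.

### 1.3 New results

**Theorem 1 (main theorem).** Fix $\epsilon$ and $a_0<1$, and consider all $M\ge2$ and $\mu>0$ with $a\le a_0$. All constants below depend only on $(\epsilon,a_0)$.

(i) Uniformly in $k$ and $\mu$,
$$\mathcal E^*\asymp\frac{(k2^k)^{\beta}}{1+\min\{\mu k,\sqrt k\}}.$$

(ii) Put $\theta=\min\{a,L^{-1/2}\}$ and
$$\Delta=\ln E^*-\Bigl[\beta\ln(ML)+\ln\frac1\theta+\frac{L\theta^2}2\Bigr].$$
Uniformly as $\mu L\to\infty$,
$$-C\mu-o(1)+\mathbf 1\{a<L^{-1/2}\}\ln(1-\epsilon)\le\Delta\le C\mu+o(1).$$
In particular, $E^*=(1+o(1))\sqrt{eL}\,(ML)^\beta$ if $\mu\to0$ with $a\sqrt L\ge1$.

The optimal exponent is thus $\beta$. For $\mu<1$,
$$a<\beta<\frac a{1-a}<\frac a{1-\mu}.$$
Both previous bounds are therefore improved by factors exponential in $k$. By (2), an i.i.d. codebook has exponent at least $a/(1-a)$ even if some users are switched off.

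The remaining theorems are explicit at every finite payload.

**Theorem 2 (exact maximal density).** $E^*<\infty$ if and only if $\mu(1-\epsilon-1/M)<1$.

**Theorem 3 (converse for all codes).** Put $B=L+2$ and
$$\kappa=(L+1)\int_0^\infty\frac{e^{-u/B}}{(L+1+e^u)^2}\,du.$$
At every blocklength, a code with $K=\mu n$ users, energy $E$ and per-user error at most $\epsilon$ satisfies $R<B$ and
$$(1+\kappa)\,B\ln\frac1{1-R/B}\le\ln(1+\mu E),\tag{3}$$
$$R\le\ln(1+\mu)+\ln y-1+\frac1y,\qquad y=\frac E{\ln(1+E)}.\tag{4}$$

An *energy profile* is a piecewise continuous function $Q:[0,b]\to(0,\infty)$, bounded above and away from zero, where $0<b<1$ and $b\le\mu$. With $L'=LM/(M-1)$, define $\eta=\int_0^b dx/Q(x)$ and
$$\Psi(t)=\int_0^b\left[\ln\frac{1+Q(x)}{1+Q(x)/t}+\frac{L}{1+Q(x)/(L't)}\right]dx+2-\ln t.$$

**Theorem 4 (achievability).** Suppose $t_0\ge1$, $\Psi(t)<0$ for all $t\ge t_0$, and $b-\sqrt{2t_0\eta}>a$. Then $E^*\le\sup Q$.

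For illustration, here are the bounds on $\mathcal E^*$ in dB for $k=100$ and $\epsilon=0.1$.

| $\mu$ | 0.1 | 0.2 | 0.3 | 0.4 |
|---|---|---|---|---|
| Previous converse for all codes | 16.9 | 40.9 | 66.1 | 91.8 |
| **New converse (Theorem 3)** | **20.6** | **49.5** | **83.2** | **122.5** |
| **New achievability (Theorem 4)** | | | **100.7** | **145.5** |
| Floor (2) on previous achievability | 21.0 | 56.0 | 102.7 | 165.6 |

The two achievability entries use step profiles:

- For $\mu=0.3$: step lengths $(0.1,\,0.063,\,0.11)$, $\ln Q=(13.6,\,19.7,\,27.8)$, and $t_0=20$.
- For $\mu=0.4$: step lengths $(0.08,\,0.08,\,0.09,\,0.113)$, $\ln Q=(13.3,\,21.3,\,29.2,\,38.1)$, and $t_0=30$.

**Scope.** At fixed $\mu$, the leading constant is determined only up to $e^{O(\mu)}$. Theorem 4 loses a constant factor and does not supersede [2] when $\mu k$ is small. Our decoder is not computationally efficient.

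**Method and credit.** Each user that is visible above the noise costs one signal dimension, because its gain is unknown. The converse turns this into a differential inequality in the noise level. The matching code grades the energies so that users become visible as late as possible.

We use the I-MMSE identity [5], the information decomposition used in [1, 7], and a trace identity of Tse and Hanly [6]. The resolvent updates in Lemma 3 are in the spirit of [10]. Exponentially graded powers are familiar from superposition codes [8], and posterior sampling is a standard tool for planted problems [9].

## 2. The converse

Fix a code and write $\mu=K/n$ in this section. The bounds we derive are continuous in $\mu$, so rounding is immaterial. For $t>0$, let $Y_t=XH+\sqrt t\,Z$ and $\Gamma=\mathbb E XX^*$. Define
$$J(t)=\tfrac1nI(W;Y_t),\qquad d(t)=\tfrac1n\operatorname{tr}\Gamma(tI+\Gamma)^{-1},$$
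$$s_i(t)=x_i^*\Bigl(tI+\sum_{j\ne i}x_jx_j^*\Bigr)^{-1}x_i,$$
$$\rho(t)=\tfrac1n\mathbb E\operatorname{tr}XX^*(tI+XX^*)^{-1}=\tfrac1n\sum_i\mathbb E\frac{s_i(t)}{1+s_i(t)}.$$
The last equality is the Sherman–Morrison formula. Both $d$ and $\rho$ lie in $[0,1)$. The function $J$ decreases to $0$ as $t\to\infty$. Independence of the messages and Fano's inequality give $J(1)\ge R$.

### 2.1 Three lemmas

**Lemma 1.** $-tJ'(t)\le d(t)-\rho(t)$.

*Proof.* Given $W$, the vector $V=XH$ is Gaussian. Hence
$$nJ(t)=I(V;Y_t)-\mathbb E\ln\det(I+XX^*/t).$$
For a complex vector $V$ with finite second moment, the I-MMSE identity [5] states that
$$-t\frac{d}{dt}I(V;Y_t)=\frac1t\,\mathbb E\|V-\mathbb E[V|Y_t]\|^2.$$
The best linear estimator bounds the right side by $nd(t)$. Applying $-t\,d/dt$ to the log-determinant gives $n\rho(t)$. ∎

Let $U\ge0$ be an auxiliary random variable with
$$\mathbb P[U>u]=\frac{(L+1)B}{(L+1+e^u)^2},\qquad u\ge0.$$
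Integration gives $\mathbb EU=\frac{B}{L+1}\ln B-1$, $\mathbb EU^2=O(\ln^2B)$, and $\kappa=\mathbb E(1-e^{-U/B})$. Thus $\kappa B=\ln L+O(1)$.

**Lemma 2.** $\mathbb E\,J(te^{-U})\le B\rho(t)$.

*Proof.* Fix $i$ and condition on the other messages $W_{-i}$. Put $C=tI+\sum_{j\ne i}x_jx_j^*$. Given $W_i=w$, the output has law
$$P_w=\mathcal{CN}\bigl(0,\,C+f_i(w)f_i(w)^*\bigr).$$
Let $P_0=\mathcal{CN}(0,C)$ and $s_w=f_i(w)^*C^{-1}f_i(w)$. Then $D(P_w\|P_0)=s_w-\ln(1+s_w)\le s_w$.

Let $\mathcal S=\{w:s_w>L+1\}$ and $q=|\mathcal S|/M$. Set
$$\bar P=(1-q)P_0+\frac1M\sum_{w\in\mathcal S}P_w.$$
We have $D(P_w\|\bar P)\le L$ for $w\in\mathcal S$, and $D(P_w\|\bar P)\le s_w-\ln(1-q)$ otherwise. Mutual information is at most the average divergence to $\bar P$, and $-(1-q)\ln(1-q)\le q$. Since the messages are independent,
$$nJ(t)\le\sum_iI(W_i;Y_t|W_{-i})\le\sum_i\mathbb E\min\{s_i(t),L+1\}.\tag{5}$$

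For $0<s\le L+1$,
$$\mathbb E\min\{se^U,L+1\}=s+\int_0^{\ln((L+1)/s)}se^u\,\mathbb P[U>u]\,du=\frac{Bs}{1+s}.$$
For $s>L+1$, the left side equals $L+1\le Bs/(1+s)$. Finally, $s_i(te^{-u})\le e^us_i(t)$ for $u\ge0$. Apply (5) at noise level $te^{-U}$ and average over $U$. ∎

**Lemma 3.** Put $p=d(E)$. Then $p\le\mu$, and for every $t>0$,
$$\rho(t)\ge\frac{pE}{t+E},\qquad J(t)\le\tfrac1n\ln\det(I+\Gamma/t)\le\ln(1+\mu)+\ln(1+pE/t).\tag{6}$$

*Proof.* The bound $\operatorname{tr}\Gamma\le n\mu E$ gives $p\le\mu$.

Let $\Gamma_i=\mathbb Ex_ix_i^*$ and $c=t/(t+E)$. For a fixed matrix $C\succeq tI$ we have $x_i^*C^{-1}x_i\le E/t$. Sherman–Morrison therefore gives
$$\mathbb E(C+x_ix_i^*)^{-1}\preceq C^{-1}-cC^{-1}\Gamma_iC^{-1}\preceq(C+c\Gamma_i)^{-1}.$$
Applying this to one independent user at a time yields $\mathbb E(tI+XX^*)^{-1}\preceq(tI+c\Gamma)^{-1}$. Taking traces, we get $\rho(t)\ge d(t+E)\ge pE/(t+E)$.

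The first bound on $J$ is the Gaussian entropy bound. For an eigenvalue $\lambda$ of $\Gamma$, put $r=\lambda/(E+\lambda)$. Then
$$1+\lambda/t=(1+\lambda/E)(1-r+rE/t).$$
The average of $\lambda/E$ is at most $\mu$, and the average of $r$ is $p$. Jensen's inequality finishes the proof. ∎

### 2.2 Proof of Theorem 3

Integrate Lemma 1 against $dt/t$ over $[1,\infty)$ and use (6). This gives
$$R\le\ln(1+\mu)+\ln(1+pE)-p\ln(1+E).$$
The tangent bound $\ln(1+pE)\le\ln y-1+(1+pE)/y$ now proves (4).

For (3), define on $\mathbb R$
$$j(v)=\frac{J(e^{\max(v,0)})}B,\qquad \tilde j(v)=\mathbb Ej(v-U),\qquad F(v)=-B\ln(1-j(v)).$$
For $v\ge0$, Lemma 2 gives $j(v)\le\tilde j(v)\le\rho(e^v)<1$. In particular $R<B$.

Evaluate $d$ and $\rho$ at $e^v$. For $v>0$, Lemma 1 gives
$$0\le-F'\le\frac{d-\rho}{1-j}\le d-\frac{\tilde j-j}{1-j}-(\rho-\tilde j).\tag{7}$$
The last step uses $(d-j)/(1-j)\le d$ and $\rho\ge\tilde j$.

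By (7), $F$ is nonincreasing and 1-Lipschitz. For $u>0$, the number $D=F(v-u)-F(v)$ therefore lies in $[0,u]$. Concavity gives
$$\frac{j(v-u)-j(v)}{1-j(v)}=1-e^{-D/B}\ge\frac Du\,(1-e^{-u/B}).$$
Moreover $\int_0^\infty[F(v-u)-F(v)]\,dv=uF(0)$, because $F$ is constant on $(-\infty,0]$ and tends to $0$ at $+\infty$. Averaging over $U$ gives
$$\int_0^\infty\frac{\tilde j-j}{1-j}\,dv\ge\kappa F(0).$$
Integrating (7), we obtain
$$(1+\kappa)F(0)+\int_0^\infty\bigl(\rho(e^v)-\tilde j(v)\bigr)\,dv\le\tfrac1n\ln\det(I+\Gamma).\tag{8}$$
The integrand is nonnegative, $F(0)\ge-B\ln(1-R/B)$, and the right side is at most $\ln(1+\mu E)$. This proves (3). ∎

### 2.3 The lower bound in Theorem 1(ii)

We have $R/B=a-(2a+\mu h(\epsilon))/B$. Convexity of $-\ln(1-x)$ and the estimate $\kappa B=\ln L+O(1)$ give
$$(1+\kappa)F(0)\ge\beta\ln(ML)-O(\mu).\tag{9}$$

Put $v_p=\ln(pE)$. From (6) and $J(1)\ge R$, we get $v_p\ge aL-O(1)\to\infty$. The right side of (8) is thus at most $v_p+O(\mu)+o(1)$.

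Let $z=\min\{L\theta,v_p\}$, so that $L\theta-O(1)\le z\le L\theta$. For $v\in[v_p-z,v_p]$, (6) gives
$$\rho(e^v)\ge p\,(1-e^v/E),\qquad B\tilde j(v)\le\ln(2+2\mu)+v_p-v+\mathbb EU.$$
Restricting the integral in (8) to this interval bounds it below by
$$pz-p^2-\frac{z^2}{2B}-\frac zB\bigl(\mathbb EU+\ln(2+2\mu)\bigr)\ \ge\ L\theta p-\frac{L\theta^2}2-O(\mu)-o(1).$$
Here we used $\theta\ln L\to0$. Together with (8) and (9), this yields
$$\ln E\ge\beta\ln(ML)+\min_{0<p\le\mu}\Bigl\{\ln\frac1p+L\theta p\Bigr\}-\frac{L\theta^2}2-O(\mu)-o(1).$$

If $\theta=L^{-1/2}$, the minimum is attained at $p=\theta$. If $\theta=a<L^{-1/2}$, the expression in braces decreases on $(0,a]$. On $[a,\mu]$ it is at least
$$\ln(1/\mu)+La^2=\ln(1/\theta)+L\theta^2+\ln(1-\epsilon).$$
This proves the lower bound. ∎

## 3. Achievability

### 3.1 Posterior sampling with an energy profile

Fix $M$ and a profile $Q$. In this subsection $n\to\infty$, and "w.h.p." means with probability tending to one. Put
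$$\Pi=\int_0^b\ln(1+Q(x))\,dx,\qquad T=bL+\Pi.$$

Only the first $N=\lfloor bn\rfloor$ users transmit. Let $Q_i=Q(i/n)$ and $G_i=|H_i|^2$. Let $A$ be an $n\times NM$ matrix with i.i.d. $\mathcal{CN}(0,1/n)$ entries. Codeword $w$ of user $i$ is $\sqrt{Q_i}$ times column $(i,w)$ of $A$.

For a *candidate* $(w,g)\in[M]^N\times\mathbb C^N$, let $u(w,g)$ have entry $\sqrt{Q_i}\,g_i$ at each position $(i,w_i)$, and zeros elsewhere. Then $Y=Au+Z$ with $u=u(W,H)$. Define
$$t(w,g)=1+\|u-u(w,g)\|^2/n,\qquad S(w)=\{i\le N:w_i=W_i\}.$$
The decoder samples $(W',H')$ from the posterior given $(A,Y)$ and outputs $W'$.

**Lemma 4.** W.h.p., $(W',H')$ avoids each of the following sets under the stated condition.

(a) The set $\{t_0\le t(w,g)\le t_1\}$, if $\Psi<0$ on $[t_0,t_1]$.

(b) The set $\{t(w,g)\ge t_1,\ |S(w)|\ge\xi n\}$, if $0\le\xi<b$ and $T-\xi L+h(\xi)+1<\ln t_1$.

(c) The set $\{|S(w)|<\xi n\}$, if there is a constant $P_->e^T$ such that, w.h.p.,
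$$\operatorname{dist}^2\bigl(Y,\operatorname{span}\{x_i:i\in S\}\bigr)\ge nP_-\quad\text{for all }S\subset[N]\text{ with }|S|=\lceil\xi n\rceil.$$

*Proof.* Let $\nu$ be the product of counting measure on $[M]^N$ and $\mathcal{CN}(0,I_N)$. The posterior has $\nu$-density $e^{-\|Y-Au(w,g)\|^2}/\mathcal Z$. Keeping only $w=W$ in the normalizer gives, w.h.p.,
$$\mathcal Z\ge\frac{\exp\bigl(-Y^*(I+XX^*)^{-1}Y\bigr)}{\det(I+XX^*)}\ge e^{-n(1+\Pi)-o(n)}.\tag{10}$$
Indeed, the quadratic form is a sum of $n$ independent unit exponentials. Hadamard's inequality bounds the determinant by $\prod_i(1+\|x_i\|^2)$, and $\max_i|\|x_i\|^2/Q_i-1|\to0$ in probability.

The tuples $(A,Y,W',H')$ and $(A,Y,W,H)$ have the same law. Hence, w.h.p., $\|Y-Au(W',H')\|^2$ is within $n^{2/3}$ of $n$. Let $\mathcal G$ be the intersection of this event with (10).

Given $(W,H)$, the residual $Y-Au(w,g)$ of a fixed candidate has law $\mathcal{CN}(0,t(w,g)I)$. Its squared norm is at most $n+n^{2/3}$ with probability at most $(e/t(w,g))^ne^{o(n)}$, as one sees by multiplying the maximal density by the volume of the ball. So for any set $\mathcal B$ of candidates determined by $(W,H)$,
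$$\mathbb P[(W',H')\in\mathcal B,\ \mathcal G\mid W,H]\le e^{n\Pi+o(n)}\int_{\mathcal B}\Bigl(\frac e{t(w,g)}\Bigr)^n d\nu.\tag{11}$$

*(a)* Choose $\gamma>0$ with $\Psi<-2\gamma$ on $[t_0,t_1]$. Cover this range by finitely many intervals $[te^{-\gamma},t]$ with $t\in[t_0,t_1]$. When $t(w,g)$ lies in such an interval, the integrand in (11) is at most
$$\exp\bigl(n(2+\gamma-\ln t)-\|u-u(w,g)\|^2/t\bigr).$$
With $s_i=Q_i/t$, Gaussian integration gives
$$\int e^{-\|u-u(w,g)\|^2/t}\,d\nu=\prod_{i\le N}\frac{e^{-G_is_i/(1+s_i)}+(M-1)e^{-G_is_i}}{1+s_i}.\tag{12}$$

Let $\varphi(y)=\ln(1+(M-1)e^{-y})$ for $y\ge0$. Since $0\le\varphi\le L$, concavity gives $-\varphi'=1-e^{-\varphi}\ge\varphi/L'$. Hence $\varphi(y)\le Le^{-y/L'}$. Writing $r=s/(1+s)$, the expected logarithm of a numerator in (12) is
$$-r+\mathbb E\varphi\bigl(G(s-r)\bigr)\le-r+\frac L{1+(s-r)/L'}\le\frac L{1+s/L'}.$$
The last step holds because $s\mapsto L/(1+s/L')$ is 1-Lipschitz.

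The logarithms of the factors in (12) are independent and have bounded variances. By the law of large numbers, the right side of (11) is w.h.p. at most $e^{n(\Psi(t)+\gamma)+o(n)}$, which tends to zero.

*(b)* At most $e^{n[h(\xi)+(b-\xi)L]+o(n)}$ message vectors have $|S(w)|\ge\xi n$. So (11) is at most $e^{n[T-\xi L+h(\xi)+1-\ln t_1]+o(n)}\to0$.

*(c)* Condition on $(W,H,X,Z)$. These variables determine the distance event and the second inequality in (10). Assume both hold. For a candidate with $|S(w)|<\xi n$, the vector
$$y=Y-\sum_{i\in S(w)}g_ix_i$$
satisfies $\|y\|^2\ge nP_-$. The candidate's other codewords were not sent, so their contribution to $Au(w,g)$ is conditionally $\mathcal{CN}(0,\sigma^2I)$ for some $\sigma^2\ge0$. Therefore
$$\mathbb Ee^{-\|Y-Au(w,g)\|^2}=(1+\sigma^2)^{-n}e^{-\|y\|^2/(1+\sigma^2)}\le(e\|y\|^2/n)^{-n}\le(eP_-)^{-n}.$$
The total mass of $\nu$ is $M^N$. By (10), the expected posterior mass of these candidates is at most $e^{n(T-\ln P_-)+o(n)}\to0$. ∎

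**Lemma 5.** If $t(W',H')\le t_0$ w.h.p. and $b-\sqrt{2t_0\eta}>a$, then $E^*\le\sup Q$.

*Proof.* A wrongly decoded active user contributes at least $Q_iG_i$ to $\|u-u(W',H')\|^2$. For every $\lambda>0$,
$$1\le \frac{Q_iG_i}\lambda+\Bigl(1-\frac{Q_iG_i}\lambda\Bigr)_+,\qquad \mathbb E\Bigl(1-\frac{Q_iG_i}\lambda\Bigr)_+\le\frac\lambda{2Q_i}.$$
The expected number of wrong active users is thus at most $n(t_0/\lambda+\lambda\eta/2)+o(n)$. Optimize over $\lambda$ and count every silent user as wrong. The per-user error is then at most
$$1-\frac{b-\sqrt{2t_0\eta}}{\mu}+o(1),$$
whose limit is strictly below $\epsilon$.

For any $E>\sup Q$, all $NM$ codewords have energy at most $E$ w.h.p. Hence some realization of $A$ meets both the energy and the error constraint. ∎

**Proof of Theorem 4.** Apply Lemma 4(a) and (b) with $\xi=0$ and $t_1=\max\{t_0,e^{T+2}\}$. Then apply Lemma 5. ∎

### 3.2 The upper bound in Theorem 1(ii)

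Put $\omega=\theta L=\min\{aL,\sqrt L\}$, which tends to infinity. Here $o(1)$ refers to this limit. The limit $n\to\infty$ is always taken first.

**The profile.** Fix $\zeta\in(0,1)$ and set
$$\delta=\frac{\omega^{-1/4}}L,\qquad b=a+\delta,\qquad\theta'=\theta+\delta,\qquad m=a-\theta,\qquad t_0=2e^{3/(1-b)}.$$
Eventually $b\le\min\{\mu,(1+a_0)/2\}$, so $t_0=O(1)$. Also $\omega\le\theta'L\le2\omega$.

For $0<r\le2L$, let
$$q(r)=\int_0^\infty e^{u/L}\frac r{r+e^u}\,du=\ln(1+r)+o(1).$$
The error is uniform in $r$, being at most $\int_0^\infty(e^{u/L}-1)\min\{1,2Le^{-u}\}\,du=O(\ln^2L/L)$. Define
$$\Lambda=L+q(2L),\qquad v_0=\ln(2Lt_0),\qquad v(x)=v_0+\Lambda\ln\Bigl(1+\frac x{1-b}\Bigr),$$
$$Q(x)=\begin{cases}e^{v(x)}+\omega L,&0\le x<m,\\ \bar Q,&m\le x\le b.\end{cases}$$
We call these pieces the graded part and the top layer. The top layer has length $\theta'$ and total power $P=\theta'\bar Q$. Choose $\bar Q$ so that
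$$\ln P=T+\zeta.\tag{13}$$
A solution exists because $T$ depends on $\bar Q$ only through $\theta'\ln(1+\bar Q)$, and $\theta'<1$. Note that $P\ge e^{bL}\ge e^\omega$.

**Step 1: the energy.** On $[0,m]$ we have $v(x)\ge\ln L+Lx$. Consequently
$$0\le\int_0^m[\ln(1+Q)-v]\,dx\le\int_0^\infty\ln(1+2\omega e^{-Lx})\,dx=O\Bigl(\frac{\ln^2\omega}L\Bigr)=o(1).\tag{14}$$
Since $1-b+m=1-\theta'$,
$$\int_0^mv\,dx=m(v_0-\Lambda)+\Lambda(1-\theta')\ln\frac{1-\theta'}{1-b}.$$
Substituting into (13) gives
$$\ln\bar Q=\Lambda\ln\frac{1-\theta'}{1-b}+\frac{\ln(1/\theta')+\theta'L+m(v_0+L-\Lambda)+\zeta+o(1)}{1-\theta'}.\tag{15}$$
We have $v_0+L-\Lambda=O(1)$, $\Lambda=\ln(ML)+O(1)$, $\Lambda\delta=o(1)$ and $\theta'\le2L^{-1/2}$. Also
$$L\ln(1-\theta')+\frac{\theta'L}{1-\theta'}=\frac{L\theta^2}2+o(1).$$
It follows that
$$\ln\bar Q=\beta\ln(ML)+\ln\frac1\theta+\frac{L\theta^2}2+O(\mu)+\zeta+o(1).\tag{16}$$

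By (15), $\ln\bar Q-v(m)\ge\omega-\ln\omega-O(1)$. Moreover $\bar Q\ge Le^\omega/(2\omega)$, which is much larger than $\omega L$. So eventually $\sup Q=\bar Q$.

**Step 2: the error budget.** We have
$$\eta\le\int_0^\infty\frac{dx}{Le^{Lx}+\omega L}+\frac{\theta'^2}P\le\frac1{L^2}\Bigl[\frac{\ln(1+\omega)}\omega+4\omega^2e^{-\omega}\Bigr]=o(\delta^2).$$
Thus $b-\sqrt{2t_0\eta}>a$ eventually. By Lemma 5, it remains to show that $t(W',H')\le t_0$ w.h.p.

**Step 3: $\Psi<0$ on $[t_0,Pe^{-\omega/4}]$.** Put $\ell=\ln t$. Let $c(y)$ be the Lebesgue measure of $\{x\in[0,m]:v(x)\le y\}$. Then $c=0$ on $(-\infty,v_0]$, and $0\le\Lambda c'\le1-b+c$ almost everywhere. Hence
$$1-b+c(y+u)\le(1-b+c(y))\,e^{u_+/L}\qquad(y,u\in\mathbb R),\tag{17}$$
$$\Lambda c(\ell)\le(1-b)(\ell-v_0)+\int_{-\infty}^\ell c(y)\,dy\qquad(\ell\ge v_0).\tag{18}$$
Let $V$ be a real random variable with $\mathbb P[V>u]=2L/(2L+e^u)$. For $y\ge0$,
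$$L\,\mathbb E\bigl(e^{(V-y)_+/L}-1\bigr)=q(2Le^{-y}).$$

The first term of the integrand of $\Psi$ is at most $\min\{\ln(1+Q),\ell\}$. By (14), its integral is at most $b\ell-\int_{-\infty}^\ell c+o(1)$.

For the second term, use $L'\le2L$. The graded part contributes at most $L\,\mathbb Ec(\ell+V)$. The top layer contributes at most $2(\theta'L)^2t/P\le8\omega^2e^{-\omega/4}=o(1)$. Therefore
$$\Psi(t)\le L\,\mathbb Ec(\ell+V)-\int_{-\infty}^\ell c-(1-b)\ell+2+o(1).$$

If $\ell\le v_0$, then (17) with $y=v_0$ gives $L\,\mathbb Ec(\ell+V)\le(1-b)q(t/t_0)$. Thus
$$\Psi(t)\le(1-b)\ln\Bigl(\frac1t+\frac1{t_0}\Bigr)+2+o(1)\le-1+o(1).$$

If $\ell\ge v_0$, then (17) with $y=\ell$ gives $L\,\mathbb Ec(\ell+V)\le\Lambda c(\ell)+(1-b)q(2L)$. By (18),
$$\Psi(t)\le(1-b)\bigl(q(2L)-v_0\bigr)+2+o(1)\le-1+o(1).$$

**Step 4: $\Psi<0$ on $[Pe^{-\omega/4},P/20]$.** Put $y=P/t\in[20,e^{\omega/4}]$. Bound the first term of the integrand by $\ln(1+Q)$. On the graded part, bound the second term by $L$. Using $L'\le2L$ and (13),
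$$\Psi(t)\le T+2-\ln t-\frac{\theta'Ly}{y+2\theta'L}\le\ln y+2-\frac{\min\{y,\omega\}}3.$$
This is negative for $20\le y\le\omega$. For $\omega<y\le e^{\omega/4}$ it is at most $2-\omega/12$, which is eventually negative.

**Step 5: distant candidates.** Take $\xi=5/L$ and $t_1=P/20$. Lemma 4(b) applies by (13), since $-4+h(\xi)<-\ln20$ eventually.

We verify the hypothesis of Lemma 4(c) with $P_-=Pe^{-\zeta/2}>e^T$. Condition on $(W,H)$ and fix $S$ with $|S|=\lceil\xi n\rceil$. The squared distance in that hypothesis has the law of
$$\Bigl(1+\frac1n\sum_{i\in[N]\setminus S}Q_iG_i\Bigr)\chi,$$
where $\chi$ is a sum of $n-|S|$ independent unit exponentials.

Chernoff's bound gives $\mathbb P[\chi<e^{-\zeta/4}(n-|S|)]\le e^{-c_\zeta(n-|S|)}$ for some $c_\zeta>0$. There are $e^{nh(\xi)+o(n)}$ sets $S$, and $h(\xi)\to0$. For large $\omega$, a union bound therefore excludes this event for all $S$ simultaneously.

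Truncating the gains at $\sqrt\omega$ and using the law of large numbers gives, w.h.p. and for all $S$,
$$\frac1n\sum_{i\in[N]\setminus S}Q_iG_i\ge\frac{\bar Q}n\Bigl(\sum_{i\text{ in top layer}}\min\{G_i,\sqrt\omega\}-|S|\sqrt\omega\Bigr)\ge P\Bigl(1-e^{-\sqrt\omega}-\frac6{\sqrt\omega}\Bigr).$$
For large $\omega$, all the squared distances are thus at least $nP_-$ w.h.p.

By Steps 3 and 4, Lemma 4(a) excludes $t(W',H')\in[t_0,t_1]$. Parts (b) and (c) together exclude $t(W',H')\ge t_1$. Lemma 5 now gives $E^*\le\bar Q$. Since $\zeta$ was arbitrary, (16) proves the upper bound. ∎

## 4. The maximal density and the end of the proof

### 4.1 Proof of Theorem 2

*Necessity.* Use the notation of the proof of Lemma 2, with $t=1$. The Gaussian densities satisfy $dP_w/dP_0\ge1/(1+s_w)$. So for the decoding region $D_w$ of message $w$,
$$P_w(D_w)\le P_0(D_w)+\frac{s_w}{1+s_w}.$$
Average over the messages and the users, using $\sum_wP_0(D_w)\le1$. Then apply Jensen's inequality to the eigenvalues of $XX^*$. We obtain
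$$\mu\Bigl(1-\epsilon-\frac1M\Bigr)\le\rho(1)\le\frac{\mu E}{1+\mu E}.\tag{19}$$
Finite $E^*$ therefore forces $\mu(1-\epsilon-1/M)<1$.

*Sufficiency.* We use generic identifiability of sparse vectors, as in analog compression [11]. Choose $\alpha\in(0,1)$ with
$$1-\epsilon-\frac1M<\alpha\Bigl(1-\frac1M\Bigr)<\frac1\mu.$$
Consider a block of dimension $n_0$ with $K_0=\lceil\mu n_0\rceil+1$ users, of whom $\lceil\alpha K_0\rceil$ are active. The others are silent and their messages are guessed.

Each active user maps message 1 to zero. Choose all remaining codewords in general position, so that any $n_0$ or fewer are linearly independent. With probability tending to one as $n_0\to\infty$, the set $S$ of nonzero codewords sent has $|S|<n_0$.

On this event, the span of any other set of at most $|S|$ codewords meets $\operatorname{span}S$ in a proper subspace. Almost surely, $XH$ lies in none of these finitely many subspaces. At noise variance $t$, let the decoder output a smallest set of codewords whose span is within distance $t^{1/4}$ of $Y_t$. As $t\to0$, this recovers $S$, and hence all active messages, with probability tending to one.

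Since $\alpha+(1-\alpha)/M>1-\epsilon$, some fixed $n_0$ and $t>0$ give per-user error below $\epsilon$. Scaling the codewords by $t^{-1/2}$ gives a finite-energy code for unit noise. Repeat it on $\lfloor n/n_0\rfloor$ disjoint blocks and delete the surplus users. ∎

### 4.2 Proof of Theorem 1(i)

By part (ii), there is a constant $S_0\ge1$ such that $\Delta$ is bounded whenever $aL\ge S_0$. In this range $L\theta^2\le1$ and $L\theta\asymp1+\min\{\mu k,\sqrt k\}$, which proves (i).

For $aL<S_0$, the expression in (i) is of order one, so we must show $E^*\asymp L$. By (1) and (19),
$$E^*\ge\max\{(1-\epsilon)L-h(\epsilon),\ \tfrac12-\epsilon\}\ge c_\epsilon L.$$
For the upper bound, use monotonicity in $\mu$. If $L\ge S_0/a_0$, increase $\mu$ until $aL=S_0$ and apply the case already proved. Only finitely many $M$ have $L<S_0/a_0$. For these, increase $\mu$ until $a=a_0$ and apply Theorem 2. ∎

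## Appendix: the previous achievability bounds obey (2)

This appendix is used only for the comparison with earlier work. Let $\mu<1$.

**The bounds of [1].** Theorems IV.1 and IV.6 of [1] use i.i.d. Gaussian codebooks. Let $\mathbf C$ be the $n\times KM$ matrix of all codewords, with entries of variance $E/n$. The i.i.d. converse [1, Thm. IV.9] implies
$$R\le\lim_{n\to\infty}\tfrac1n\mathbb E\bigl[\ln\det(I+\mathbf C\mathbf C^*/M)-\ln\det(I+X^*X)\bigr].$$
The first term is at most $\ln(1+\mu E)$. The second is at least
$$\lim_{n\to\infty}\tfrac1n\mathbb E\ln\det X^*X=\mu\ln E+\int_0^\mu\ln(1-x)\,dx.$$
This gives (2).

**The bound of [2].** Let $X_0$ be $\mathcal{CN}(0,1)$ with probability $1/M$ and zero otherwise. Let $V_\tau$ be $X_0$ plus independent $\mathcal{CN}(0,\tau)$ noise. The error bound of [2] is $M$ times the Bayes error of testing $X_0=0$ from $V_\tau$, where $\tau$ is the largest global minimizer over $\tau>1/E$ of
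$$\mathcal F(\tau)=\mu M\,I(X_0;V_\tau)+\ln\tau+\frac1{\tau E}-1.$$
If that bound is at most $\epsilon$, Fano's inequality gives
$$M\,I(X_0;V_\tau)\ge Mh(1/M)-Mh(\epsilon/M)+\ln(1+1/\tau)\ge R/\mu-\ln\tau.$$
Hence
$$\mathcal F(\tau)\ge R+(1-\mu)\ln\tau+\frac1{\tau E}-1\ge R-(1-\mu)\ln\bigl((1-\mu)E\bigr)-\mu.$$
On the other hand, $M\,I(X_0;V_{\tau'})\le1/\tau'$ for every $\tau'$. So $\mathcal F(\tau)\le\mathcal F(\mu+1/E)\le\ln(\mu+1/E)$. Combining the two estimates gives (2).
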